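\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\tA}{\tilde A}
\newcommand{\mult}{\mathfrak{m}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\Ran}{\operatorname{Range}}
\newcommand{\im}{\operatorname{Im}}

\title[Optimal certification of resonances]{Optimal pseudospectral certification of resonances from arbitrary approximations}
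\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37C30, 47A10; Secondary: 47A58, 65G20.}
\keywords{Ruelle-Pollicott resonances; transfer operators; pseudospectrum; spectral pollution; rigorous numerics.}

\begin{document}

\begin{abstract}
Blumenthal, Nisoli and Taylor-Crush enclose the resonances of an operator satisfying a Doeblin-Fortet-Lasota-Yorke inequality in the pseudospectrum of an approximation. Their count of multiplicities assumes the same inequality for the approximation, and their test is guaranteed to succeed only under a further rate condition. We remove both hypotheses, together with boundedness on the weak space. From any approximation with strong-to-weak error $\Delta$, a finite-dimensional test certifies each resonance $\lambda$ outside the disk given by the inequality, with its algebraic multiplicity, to accuracy $O(\Delta^{\theta/\nu})$. Here $\theta$ is the Keller-Liverani exponent at $|\lambda|$ and $\nu$ is the size of the largest Jordan block. No method using the same data has a better exponent. We also show that the multiplicity statement of the earlier general theorem fails with its stated constant, and we correct it.
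\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a nonsingular map of a compact manifold. Its \emph{transfer operator} $\Lc_T$ sends the density of a random point $X$ to the density of $T(X)$. For many expanding and hyperbolic maps there is a Banach space $\Bc_s$, compactly embedded in a second one $\Bc_w$, on which $A=\Lc_T$ satisfies a \emph{Doeblin-Fortet-Lasota-Yorke} (DFLY) inequality
\begin{equation}\label{eq:DFLY}
|A^nf|_s\le C_1\beta^n|f|_s+C_2M^n|f|_w\qquad(f\in\Bc_s,\ n\ge0),
\end{equation}
with $C_1,C_2>0$ and $0<\beta<M$. The spectrum of $A$ in $\{|z|>\beta\}$ then consists of isolated eigenvalues. These \emph{Ruelle-Pollicott resonances} determine the asymptotics of correlations \cite{Bal}.

To locate resonances with a computer, one replaces $A$ by an operator $\tA$, usually of finite rank. In general the error is small only in the mixed norm:
\begin{equation}\label{eq:err}
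\|A-\tA\|_{s\to w}:=\sup_{|f|_s\le1}|(A-\tA)f|_w\le\Delta .
\end{equation}
The general theorem of Blumenthal, Nisoli and Taylor-Crush \cite[Theorem 2.8]{BNT} encloses the resonances in a pseudospectrum of $\tA$ on $\Bc_w$. It compares multiplicities under the assumption that $\tA$ also satisfies \eqref{eq:DFLY}. Eventual success of the test is proved under a further condition, which ties $\Delta$ to the ratio of the two norms on the discretization space \cite[Section 2.3]{BNT}.

Any enclosure containing $\sigma(\tA)$ needs some such hypothesis in order to converge, because \eqref{eq:err} allows $\tA$ to have spurious eigenvalues. We show that \eqref{eq:DFLY} and \eqref{eq:err} are nevertheless sufficient, and we determine the accuracy they allow. For $t>\beta$ put
\[
\theta(t)=\min\Big\{1,\ \frac{\log(t/\beta)}{\log(M/\beta)}\Big\}.
\]

\begin{theorem}\label{thm:intro}
Let $A$ satisfy \eqref{eq:DFLY}, and let $\mu\in(\beta,M)$ be such that $A$ has no spectrum on $\{|z|=\mu\}$. Let $\lambda_1,\dots,\lambda_k$ be the resonances with $|\lambda_i|>\mu$, and let $\nu_i$ be the size of the largest Jordan block at $\lambda_i$. There is an explicit finite-dimensional test, using only the two norms, $\tA$, $\Delta$, $\mu$ and the constants in \eqref{eq:DFLY}, with the following properties.
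\begin{itemize}
\item[(a)] Every region it excludes is free of spectrum of $A$, and every multiplicity it returns is the algebraic multiplicity for $A$.
\item[(b)] There are $C_A,\Delta_0>0$ such that, for $\Delta<\Delta_0$ and \emph{every} linear map $\tA:\Bc_s\to\Bc_w$ satisfying \eqref{eq:err}, the test confines the spectrum in $\{|z|\ge\mu\}$ to $k$ disjoint disks of radii
\[
C_A\,\Delta^{\theta(|\lambda_i|)/\nu_i},\qquad 1\le i\le k,
\]
and returns the multiplicity in each.
\item[(c)] For each $\lambda$ with $\beta<|\lambda|<M$ and each $\nu\ge1$, no method using these data can guarantee an exponent larger than $\theta(|\lambda|)/\nu$.
\end{itemize}
\end{theorem}

The three parts are stated precisely as Theorem \ref{thm:finite}, Corollary \ref{cor:rate} and Proposition \ref{prop:sharp}. Neither $A$ nor $\tA$ is assumed bounded on $\Bc_w$.

\subsection{A regularized pseudospectral method}

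Eigenfunctions of $A$ have strong norm comparable to their weak norm. The pseudospectrum of $\tA$ on $\Bc_w$ admits all approximate eigenfunctions, however rough. We therefore penalize the strong norm, as in Tikhonov regularization, and set
\begin{equation}\label{eq:kappa}
\kappa(z)=\inf_{f\in\Bc_s\setminus\{0\}}\frac{\max\{|(z-\tA)f|_w,\ \Delta|f|_s\}}{|f|_w}.
\end{equation}
This gives a direct strengthening of \cite[Theorem 2.8]{BNT}. The set $\{\kappa\le\delta\}$ lies inside the $\delta$-pseudospectrum, and it contains the resonances for the same values of $\delta$ (Proposition \ref{prop:house}). A lower bound for $\kappa$ on the boundary of a region determines the multiplicity inside it, with no hypothesis on $\tA$ beyond \eqref{eq:err} (Theorem \ref{thm:general}).

The lower bound we require for multiplicities is larger than that of \cite{BNT} by a constant factor. A larger constant is necessary: Example \ref{ex:counter} gives two $2\times2$ matrices which satisfy all hypotheses of \cite[Theorem 2.8]{BNT} and have different multiplicities. The example does not affect the enclosure statement of that theorem, or the computer-assisted results of that paper.

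Theorem \ref{thm:intro} uses two further steps. First, we regularize the adjoint of $\tA$. This recovers the reciprocal of the strong resolvent norm of $A$, up to constant factors and an additive error $O(\Delta^\theta)$. Second, we replace the scalar $z$ by a Jordan block of size $O(\log(1/\Delta))$. This turns algebraic multiplicity into a count of small singular values.

\subsection{Discussion of prior work}

\subsubsection{Spectral stability}
Keller and Liverani \cite{KL} proved stability of resonances for families with a uniform DFLY inequality and uniform bounds on the weak norms of powers. Under those hypotheses, Bandtlow and Rugh \cite{BR} obtained the exponent $\theta(t)/\nu$ for every $t<|\lambda|$. Carminati and Tiozzo \cite{CT} showed that the exponent $\theta(|\lambda|)$ occurs for the leading eigenvalue of the doubling map with a hole. We take from \cite{KL} the device of iterating \eqref{eq:DFLY} for a time of order $\log(1/\Delta)$.

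\subsubsection{Certified approximation}
Liverani \cite{Liv} proposed using \cite{KL} a posteriori. The work closest to ours, besides \cite{BNT}, is that of Nisoli \cite{Nis}. It certifies eigenvalues, multiplicities and projections in the DFLY setting, and proves convergence under a rate condition linking the discretization error to the norm-equivalence constants of the discretization spaces. Its resolvent estimates are used in \cite{LNG}. These methods start from the weak resolvent of $\tA$, so they give no information at a spurious eigenvalue.

\subsubsection{Residuals and singular values}
Minimal residuals in a single Hilbert norm are used to avoid spectral pollution in \cite{CoT,HCJKS}. Our count is modelled on the splitting property of Roch and Silbermann \cite{RS} (see also B\"ottcher \cite{Bot}), by which kernel dimensions of Toeplitz operators can be read from the small singular values of finite sections.

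\subsection{Plan for the paper}
Section \ref{sec:general} treats the function $\kappa$. Section \ref{sec:finite} constructs the finite-dimensional test and proves that it succeeds. Section \ref{sec:optimal} contains two optimality results, and Section \ref{sec:examples} applies the test to expanding maps. Section \ref{sec:outlook} discusses the limits of the results.

\section{Spectral enclosure from an arbitrary approximation}\label{sec:general}

\subsection*{Setup and notation}
Throughout, $\Bc_s\subset\Bc_w$ are complex Banach spaces, the inclusion is dense and compact, and $|\cdot|_w\le|\cdot|_s$. We fix the constants in \eqref{eq:DFLY}, a number $\Delta>0$ and a linear map $\tA:\Bc_s\to\Bc_w$. A linear operator on $\Bc_s$ is \emph{compatible} if it satisfies \eqref{eq:DFLY} and \eqref{eq:err}, and $A$ denotes any compatible operator. We write $\sigma(A)$ for its spectrum on $\Bc_s$, $R(z)=(z-A)^{-1}$, and $\mult_D(A)$ for the total algebraic multiplicity in a set $D$. The open disk of radius $\rho$ about $c$ is $B_\rho(c)$.

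By \eqref{eq:DFLY}, the spectral radius of $A$ is at most $M$. By Hennion's theorem \cite{Hen}, \eqref{eq:DFLY} and compactness of the inclusion imply that the essential spectral radius is at most $\beta$. So the spectrum in $\{|z|>\beta\}$ consists of isolated eigenvalues of finite algebraic multiplicity.

Fix $\mu\in(\beta,M)$ and $\Lambda>M$, and put
\begin{gather*}
\Omega=\{\mu\le|z|\le\Lambda\},\qquad L=2+\Lambda+C_1\beta+C_2M,\\
a_j=C_1(\beta/\mu)^j,\qquad b_j=C_2(M/\mu)^j .
\end{gather*}
Thus $|z-A|_s\le L$ on $\Omega$. Among the $n\ge1$ with $a_n<1$, let $n_0$ minimize $b_n/(1-a_n)$, and set
\[
r=\frac{b_{n_0}}{1-a_{n_0}},\qquad h=\frac{1}{\mu(1-a_{n_0})}\sum_{j=0}^{n_0-1}(a_j+b_j).
\]
The number $r$ is the constant of \cite[Theorem 2.8]{BNT}. We will repeatedly use the identity
\begin{equation}\label{eq:id}
I=Z^{-n}A^n+\sum_{j=0}^{n-1}Z^{-j-1}A^j(Z-A),
\end{equation}
valid for any invertible $Z$ commuting with $A$.

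\subsection{The Householder argument with regularization}

If $\tA$ is bounded on $\Bc_w$ and $z-\tA$ is invertible there, then $\kappa(z)\ge|(z-\tA)^{-1}|_w^{-1}$. Hence
\begin{equation}\label{eq:smaller}
\{\kappa\le\delta\}\subset\sigma_\delta(\tA,\Bc_w):=\{z:|(z-\tA)^{-1}|_w\ge\delta^{-1}\},
\end{equation}
where the resolvent norm is infinite on the spectrum.

\begin{proposition}\label{prop:house}
We have $\sigma(A)\cap\Omega\subset\{\kappa\le r\Delta\}$. If $z\in\Omega$ and $\kappa(z)\ge\delta>r\Delta$, then for all $g\in\Bc_s$,
\begin{equation}\label{eq:res}
|R(z)g|_w\le\frac{|g|_w+h\Delta|g|_s}{\delta-r\Delta},\qquad |R(z)g|_s\le r|R(z)g|_w+h|g|_s .
\end{equation}
\end{proposition}

\begin{proof}
Let $z\in\Omega$, $f\in\Bc_s$ and $g=(z-A)f$. By \eqref{eq:id} with $Z=z$ and $n=n_0$, and by \eqref{eq:DFLY}, we have $|f|_s\le r|f|_w+h|g|_s$. Together with \eqref{eq:err} this gives
\[
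\kappa(z)|f|_w\le|g|_w+\Delta|f|_s\le|g|_w+r\Delta|f|_w+h\Delta|g|_s .
\]
If $z\in\sigma(A)$, take $f$ to be an eigenfunction. Otherwise take $f=R(z)g$.
\end{proof}

\subsection{Control of multiplicities}

The following notion replaces the number of small singular values.

\begin{definition}
Let $X$ be a complex vector space with two seminorms, a \emph{residual} $\|\cdot\|$ and a \emph{size} $|\cdot|$. For $\tau>0$, the \emph{nullity} $\nul_\tau(X)$ is the least codimension of a subspace of $X$ on which $\|x\|\ge\tau|x|$.
\end{definition}

If $X$ is finite-dimensional and both seminorms are Hilbertian, $\nul_\tau(X)$ is the number of negative eigenvalues of the Hermitian form $\|x\|^2-\tau^2|x|^2$.

Choose $n_1$ with $a_{n_1}\le1/(8hL)$, write $a=a_{n_1}$ and $b=b_{n_1}$, and set
\[
K=r+8(ar+b)(1+hL).
\]
Let $D$ be open with $\overline D\subset\Omega$. Let $\Hc$ be the space of $\Bc_s$-valued functions holomorphic near $\overline D$, and $\Mc$ the space of those meromorphic near $\overline D$ with no pole on $\partial D$. On $X_D=\Mc\times\Hc$ define
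\begin{align*}
\|(U,q)\|&=\max_{\partial D}\ \max\big\{|(z-\tA)U-q|_w,\ \Delta|U|_s,\ L^{-1}\Delta|q|_s\big\},\\
|(U,q)|&=\inf_{p\in\Hc}\ \max_{\partial D}\ \big(a|U+p|_s+b|U+p|_w\big).
\end{align*}
Neither seminorm involves $A$.

\begin{theorem}\label{thm:general}
If $\kappa\ge K\Delta$ on $\partial D$, then no compatible operator has spectrum on $\partial D$, and every compatible operator $A$ satisfies
\[
\mult_D(A)=\nul_{2\Delta}(X_D).
\]
In particular, if $\tA$ itself satisfies \eqref{eq:DFLY}, then $\mult_D(A)=\mult_D(\tA)$.
\end{theorem}

The proof is given at the end of this section. By \eqref{eq:smaller}, the multiplicity statement of \cite[Theorem 2.8]{BNT} holds for curves in $\Omega$ once its condition $\delta\ge r\Delta$ is replaced by $\delta\ge K\Delta$. The next example shows that $K$ cannot be replaced by $r$, or by any fixed multiple of $r$.

\begin{example}\label{ex:counter}
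Let $0<\epsilon<1/128$. On $\C^2$ put
\begin{gather*}
|(x,y)|_w=\max\{|x|,|y|\},\qquad |(x,y)|_s=\max\{|x|,\epsilon^{-2}|y|\},\\
A=\begin{pmatrix}1&-1/\epsilon\\ \epsilon&-1\end{pmatrix},\qquad \tA=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\end{gather*}
Then $A^2=0$, $|A|_s\le2/\epsilon$, and $|\tA^nf|_s\le|f|_w$ for $n\ge1$. So both matrices satisfy \eqref{eq:DFLY} with $\beta=\epsilon^2$, $C_1=2\epsilon^{-3}$ and $C_2=M=1$. For $\mu=1/2$, the choice $n=2$ gives $r\le4/(1-8\epsilon)\le8$. Since $(A-\tA)(x,y)=(-y/\epsilon,\ \epsilon x-y)$, we may take $\Delta=2\epsilon$.

Let $\delta=1/8\ge r\Delta$. The set $\sigma_\delta(\tA,\Bc_w)$ consists of the closed disks of radius $1/8$ about $0$ and $1$. It lies in $B_{1/2}(0)\cup B_{1/4}(1)$, and these disks have disjoint closures. All hypotheses of \cite[Theorem 2.8]{BNT} hold, and $\delta/(r\Delta)\to\infty$ as $\epsilon\to0$. Yet
\[
\mult_{B_{1/4}(1)}(A)=0,\qquad \mult_{B_{1/4}(1)}(\tA)=1 .
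\]
\end{example}

\begin{remark}
The proof in \cite{BNT} uses \eqref{eq:DFLY} for $A_t=tA+(1-t)\tA$, but an inequality for powers need not pass to convex combinations. It does pass when it comes from a one-step estimate, as for the analytic maps treated there. Whenever all the $A_t$ satisfy \eqref{eq:DFLY}, the weaker condition $\kappa>r\Delta$ on $\partial D$ already gives $\mult_D(A)=\mult_D(\tA)$. Indeed, Proposition \ref{prop:house} then applies to each $A_t$, and $t\mapsto A_t$ is norm-continuous on $\Bc_s$.
\end{remark}

\subsubsection*{Proofs}

Our lower bounds on nullities come from the following lemma.

\begin{lemma}\label{lem:BU}
Suppose that the size on $X$ is $|x|=|\iota x|_Y$, where $\iota$ is a linear map into a normed space $Y$. Let $E\subset Y$ be a subspace of dimension $m<\infty$. If for every unit vector $e\in E$ there is $x\in X$ with
\begin{equation}\label{eq:BU}
|\iota x-e|_Y+\tau^{-1}\|x\|<1,
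\end{equation}
then $\nul_\tau(X)\ge m$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:BU} is open in $e$, convex in $x$, and invariant under $(e,x)\mapsto(-e,-x)$. A finite partition of unity on the unit sphere of $E$ gives a continuous solution $x(e)$ with values in a finite-dimensional subspace. Replacing it by $(x(e)-x(-e))/2$ makes it odd. Let $W\subset X$ have codimension less than $m$. The Borsuk-Ulam theorem, applied to the class of $x(e)$ in $X/W$, gives $e$ with $x=x(e)\in W$. For this $x$ we have $\tau^{-1}\|x\|<1-|\iota x-e|_Y\le|x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Since $K>r$, Proposition \ref{prop:house} shows that $\partial D$ misses $\sigma(A)$. Let $P$ be the Riesz projection for $\sigma(A)\cap D$, and $m$ its rank.

The size on $X_D$ depends only on the class $[U]\in Y:=\Mc/\Hc$, and it is a norm on $Y$. To see this, let $U$ have a pole $z_0\in D$, and let $\pi$ be the monic polynomial of least degree with $\pi U\in\Hc$. The value of $\pi\cdot(U+p)$ at $z_0$ is nonzero and independent of $p\in\Hc$. The maximum principle then bounds $\max_{\partial D}|U+p|_s$ from below, uniformly in $p$.

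Let $E\subset Y$ be the range of $\Phi:\Hc\to Y$, $\Phi q=[Rq]$. We claim that $\dim E=m$. The function $R(I-P)q$ is holomorphic. For $f\in\Ran P$ and scalar holomorphic $\varphi$, the function $\varphi(z)R(z)f$ differs from $R(z)\varphi(A|_{\Ran P})f$ by a holomorphic function. Hence $E=\{[Rf]:f\in\Ran P\}$. The residues of $Rf$ in $D$ sum to $f$, which proves the claim.

\emph{Upper bound.} The pairs $x=(U,q)$ with $\Phi q=0$ form a subspace of codimension $m$. For such a pair put $v=(z-A)U-q$, so that $[U]=[Rv]$. On $\partial D$ we have $|v|_w\le2\|x\|$ and $|v|_s\le2L\|x\|/\Delta$. By \eqref{eq:res},
\[
a|Rv|_s+b|Rv|_w\le(ar+b)\frac{2(1+hL)}{(K-r)\Delta}\|x\|+\frac{2ahL}{\Delta}\|x\|\le\frac{\|x\|}{2\Delta}.
\]
Thus $2\Delta|x|\le\|x\|$, and $\nul_{2\Delta}(X_D)\le m$.

\emph{Lower bound.} Let $e\in E$ be a unit vector. Choose a representative $U_0$ with $a|U_0|_s+b|U_0|_w<2$ on $\partial D$, and put $U=z^{-n_1}A^{n_1}U_0$. Since $(z-A)U_0\in\Hc$, identity \eqref{eq:id} gives $[U]=e$. Also $q=(z-A)U$ belongs to $\Hc$. By \eqref{eq:DFLY}, $|U|_s<2$ on $\partial D$. Therefore $|q|_s<2L$ and $|(z-\tA)U-q|_w=|(A-\tA)U|_w<2\Delta$ there. So $\|(U,q)\|<2\Delta$, and Lemma \ref{lem:BU} gives $\nul_{2\Delta}(X_D)\ge m$.

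Finally, if $\tA$ satisfies \eqref{eq:DFLY}, then it is itself compatible.
\end{proof}

\section{A finite-dimensional certificate}\label{sec:finite}

From now on $0<\Delta<1$. We pass to the dual spaces $\Bc_w^*\subset\Bc_s^*$, with norms $|\cdot|_{w*}\ge|\cdot|_{s*}$. The operator $A^*$ acts on $\Bc_s^*$, while $\tA^*$ maps $\Bc_w^*$ to $\Bc_s^*$, and
\begin{equation}\label{eq:errdual}
|(A^*-\tA^*)\ell|_{s*}\le\Delta|\ell|_{w*}\qquad(\ell\in\Bc_w^*).
\end{equation}

\subsection{The adjoint test}

\begin{definition}
A \emph{trial space} is a finite-dimensional subspace $V\subset\Bc_w^*$ such that for every $\ell\in\Bc_w^*$ there is $\ell'\in V$ with
\[
|\ell'|_{w*}\le|\ell|_{w*},\qquad |\ell-\ell'|_{s*}\le\Delta|\ell|_{w*}.
\]
\end{definition}

Trial spaces always exist. By Schauder's theorem the unit ball of $\Bc_w^*$ contains a finite $\Delta$-net for $|\cdot|_{s*}$, and its span is a trial space. In practice one takes $V=\Ran\Pi^*$, where $\Pi$ has finite rank, $|\Pi|_w\le1$ and $\|I-\Pi\|_{s\to w}\le\Delta$.

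Fix a trial space $V$. Norms on $N$-tuples $u=(u_0,\dots,u_{N-1})$ are $\ell^2$-sums of the norms of the entries. Let $S$ be the shift $(Su)_k=u_{k+1}$, with $u_N=0$. For $c\in\C$ and $\rho\ge0$, consider the Jordan block $Z=c+\rho S$, and put
\[
\|u\|_Z=\big(|(Z-\tA^*)u|_{s*}^2+\Delta^2|u|_{w*}^2\big)^{1/2}\qquad(u\in V^N).
\]
By \eqref{eq:errdual},
\begin{equation}\label{eq:compare}
\tfrac12|(Z-A^*)u|_{s*}\le\|u\|_Z\le|(Z-A^*)u|_{s*}+2\Delta|u|_{w*}.
\end{equation}
Write $\nul_\tau(Z)$ for the nullity of $V^N$ with residual $\|\cdot\|_Z$ and size $|\cdot|_{s*}$. For $N=1$ the block is a scalar $z$, and we set
\[
\kappa^*(z)=\min\Big\{1,\ \inf_{\ell\in V\setminus\{0\}}\frac{\|\ell\|_z}{|\ell|_{s*}}\Big\}.
\]
This function is $1$-Lipschitz, so a strict lower bound on a compact set can be verified on a finite grid. Finally, let $\omega(z)=|R(z)|_s^{-1}$, with $\omega=0$ on $\sigma(A)$, and let
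\[
C_*=1+L(C_1+2C_2)\Big(\frac1{\mu-\beta}+\frac M\mu\Big).
\]

\begin{theorem}\label{thm:finite}
Let $A$ be compatible.
\begin{itemize}
\item[(a)] For all $z\in\Omega$,
\begin{equation}\label{eq:twosided}
L^{-1}\omega(z)\le\kappa^*(z)\le2C_*\big(\omega(z)+\Delta^{\theta(|z|)}\big).
\end{equation}
In particular, $z\notin\sigma(A)$ whenever
\begin{equation}\label{eq:exclude}
\kappa^*(z)>2C_*\Delta^{\theta(|z|)}.
\end{equation}
\item[(b)] Let $\rho>0$ and $\overline{B_{2\rho}(c)}\subset\Omega$. Suppose that
\begin{equation}\label{eq:annulus}
\kappa^*(z)\ge\delta\ge100\,C_*^2\Delta^{\theta(|c|-2\rho)}\qquad\text{for }\ \rho/2\le|z-c|\le2\rho .
\end{equation}
Then for $\tau=\delta/(24C_*)$ and every $N\ge1$ with $2^N\ge\Lambda^2/\Delta^2$,
\[
\mult_{B_\rho(c)}(A)=\nul_\tau(c+\rho S).
\]
\end{itemize}
\end{theorem}

The test of Theorem \ref{thm:intro} consists of excluding points by \eqref{eq:exclude} and counting by (b). When both norms are Hilbertian, the infimum defining $\kappa^*(z)$ is a smallest generalized singular value. The multiplicity is then the number of negative eigenvalues of a Hermitian block tridiagonal matrix with $N$ diagonal blocks.

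\subsubsection*{Proofs}

The main point is that approximate eigenvectors of $A^*$ lie close to the trial space.

\begin{lemma}\label{lem:smooth}
Let $Z=c+\rho S$, where $t:=|c|-\rho\ge\mu$ and $|c|+\rho\le\Lambda$. Let $u\in(\Bc_s^*)^N$ satisfy $|u|_{s*}=1$ and $|(Z-A^*)u|_{s*}\le\epsilon$. Then there is $u'\in V^N$ with
\[
\max\big\{|u-u'|_{s*},\ \|u'\|_Z\big\}\le C_*\big(\epsilon+\Delta^{\theta(t)}\big).
\]
\end{lemma}

\begin{proof}
On $(\Bc_s^*)^N$ consider the seminorm
\[
\mathfrak p(v)=\min_{v'\in V^N}\big(|v-v'|_{s*}+\Delta|v'|_{w*}\big).
\]
The shift does not increase $\mathfrak p$, so $\mathfrak p(Z^{-1}v)\le t^{-1}\mathfrak p(v)$.

Let $\varphi\in\Bc_s^*$ have norm one. By \eqref{eq:DFLY}, $|\varphi(A^jf)|\le C_1\beta^j|f|_s+C_2M^j|f|_w$. Extend the functional $(f,f)\mapsto\varphi(A^jf)$ from the diagonal to $\Bc_s\times\Bc_w$ by the Hahn-Banach theorem. This gives
\[
(A^*)^j\varphi=\varphi_1+\varphi_2,\qquad |\varphi_1|_{s*}\le C_1\beta^j,\qquad |\varphi_2|_{w*}\le C_2M^j .
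\]
Approximating $\varphi_2$ in $V$, and arguing entry by entry, we obtain
\begin{equation}\label{eq:p}
\mathfrak p\big((A^*)^jv\big)\le(C_1\beta^j+2C_2\Delta M^j)\,|v|_{s*}.
\end{equation}

Let $n\ge1$ be least with $\beta^n\le\Delta M^n$, so that $\Delta M^j<\beta^j$ for $j<n$. Apply \eqref{eq:id} for $A^*$ to $u$. By \eqref{eq:p},
\[
\mathfrak p(u)\le(C_1+2C_2)\Big(\Delta(M/t)^n+\frac{\epsilon}{\mu-\beta}\Big).
\]
We have $\Delta(M/t)^n\le(M/\mu)\Delta^{\theta(t)}$. This is clear for $t\ge M$. For $t<M$ it follows from $M/t=(M/\beta)^{1-\theta(t)}$ and $(M/\beta)^{n-1}<\Delta^{-1}$.

Let $u'$ attain $\mathfrak p(u)$. Then $|u-u'|_{s*}\le\mathfrak p(u)$, and \eqref{eq:compare} gives
\[
\|u'\|_Z\le\epsilon+L|u-u'|_{s*}+2\Delta|u'|_{w*}\le\epsilon+L\,\mathfrak p(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(a) For $z\in\Omega$ we have
\[
\omega(z)=\inf\{|(z-A^*)\ell|_{s*}:\ \ell\in\Bc_s^*,\ |\ell|_{s*}=1\}.
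\]
On the spectrum this holds because $z$ is then an eigenvalue of $A^*$. The left inequality in \eqref{eq:twosided} follows from \eqref{eq:compare}, since $\omega\le L$ and $L\ge2$.

For the right inequality, let $\epsilon>\omega(z)$ and $d=C_*(\epsilon+\Delta^{\theta(|z|)})$. If $d\ge1/2$, then $\kappa^*(z)\le1\le2d$. Otherwise Lemma \ref{lem:smooth} gives $\ell'\in V$ with $|\ell'|_{s*}\ge1/2$ and $\|\ell'\|_z\le d$, so again $\kappa^*(z)\le2d$. Let $\epsilon$ decrease to $\omega(z)$.

(b) Write $\theta=\theta(|c|-2\rho)$, and note that $\delta\le1$ and $\tau\ge\Delta$. By (a), on the annulus in \eqref{eq:annulus},
\[
\omega\ge\frac{\delta}{2C_*}-\Delta^\theta\ge6\tau .
\]
Let $P$ be the Riesz projection of $A^*$ for $B_\rho(c)$. Its rank is $m=\mult_{B_\rho(c)}(A)$. The operator $G=(A^*-c)/\rho$ is invertible on $\ker P$. Cauchy integrals over the circles of radii $\rho/2$ and $2\rho$ give
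\begin{equation}\label{eq:dich}
|G^kP|_{s*}\le\frac{\rho\,2^{-k-1}}{6\tau},\qquad |G^{-k-1}(I-P)|_{s*}\le\frac{\rho\,2^{-k}}{6\tau}\qquad(k\ge0).
\end{equation}

\emph{Upper bound.} The $u\in V^N$ with $Pu_0=0$ form a subspace of codimension at most $m$. For such $u$ let $v=(Z-A^*)u$, so that $v_k=\rho(u_{k+1}-Gu_k)$. Solving forwards from $Pu_0=0$ and backwards from $u_N=0$ yields
\[
\rho\,u_k=\sum_{j=0}^{k-1}G^{k-1-j}Pv_j-\sum_{j=k}^{N-1}G^{k-1-j}(I-P)v_j .
\]
By \eqref{eq:dich}, $|u_k|_{s*}\le(6\tau)^{-1}\sum_j2^{-|j-k|}|v_j|_{s*}$. Young's inequality and \eqref{eq:compare} give $|u|_{s*}\le3|v|_{s*}/(6\tau)\le\|u\|_Z/\tau$. Hence $\nul_\tau(Z)\le m$.

\emph{Lower bound.} The space $E=\{(G^k\varphi)_{0\le k<N}:\varphi\in\Ran P\}$ has dimension $m$. For a unit vector $e=(G^k\varphi)_k$ in $E$, only the last entry of $(Z-A^*)e$ can be nonzero. Thus
\[
|(Z-A^*)e|_{s*}=\rho|G^N\varphi|_{s*}\le\frac{\rho^22^{-N-1}}{6\tau}\le\Delta .
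\]
Lemma \ref{lem:smooth} gives $e'\in V^N$ for which $|e-e'|_{s*}$ and $\|e'\|_Z$ are at most $2C_*\Delta^\theta\le\delta/(50C_*)$. Then
\[
|e-e'|_{s*}+\tau^{-1}\|e'\|_Z\le\tfrac1{50}+\tfrac{24}{50}<1 .
\]
Lemma \ref{lem:BU}, applied to the inclusion $V^N\subset(\Bc_s^*)^N$, gives $\nul_\tau(Z)\ge m$.
\end{proof}

\subsection{Feasibility and rate of convergence}

The lower bound in \eqref{eq:twosided} does not depend on $\tA$ or $V$. So the blowup of weak resolvents, which leads to the rate condition of \cite{BNT}, has no counterpart here.

\begin{corollary}\label{cor:rate}
Let $A,\mu,\lambda_i,\nu_i$ be as in Theorem \ref{thm:intro}. There are $C_A,\Delta_0>0$ such that the following holds for all $\Delta<\Delta_0$, all $\tA$ satisfying \eqref{eq:err}, and all trial spaces. Put $\rho_i=C_A\Delta^{\theta(|\lambda_i|)/\nu_i}$. Then:
\begin{itemize}
\item[(i)] \eqref{eq:exclude} holds on $\Omega\setminus\bigcup_iB_{\rho_i/4}(\lambda_i)$;
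\item[(ii)] the hypotheses of Theorem \ref{thm:finite}(b) hold for $\rho=\rho_i$ and every $c\in B_{\rho_i/4}(\lambda_i)$.
\end{itemize}
\end{corollary}

\begin{proof}
The resolvent has a pole of order $\nu_i$ at $\lambda_i$. By \eqref{eq:twosided} there is $c_0>0$, independent of $\Delta,\tA,V$, such that
\[
\kappa^*(z)\ge c_0\min\{1,|z-\lambda_1|^{\nu_1},\dots,|z-\lambda_k|^{\nu_k}\}\qquad(z\in\Omega).
\]
Choose $C_A$ with $c_0(C_A/4)^{\nu_i}\ge400C_*^2$ for all $i$. Let $D_i$ be the disk about $\lambda_i$ of radius $\Delta^{\theta(\mu)/(2\nu_i)}$. For small $\Delta$ these disks are disjoint, lie in $\Omega$, and contain $B_{3\rho_i}(\lambda_i)$.

Outside their union $\kappa^*\ge c_0\Delta^{\theta(\mu)/2}$, which implies \eqref{eq:exclude} for small $\Delta$. Since $\theta$ is Lipschitz on $[\mu,\Lambda]$, we also have $\Delta^{\theta(|z|)}\le2\Delta^{\theta(|\lambda_i|)}$ on $D_i$ for small $\Delta$. Therefore, on $D_i\setminus B_{\rho_i/4}(\lambda_i)$,
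\[
\kappa^*\ge400\,C_*^2\Delta^{\theta(|\lambda_i|)}\ge200\,C_*^2\sup_{z\in D_i}\Delta^{\theta(|z|)} .
\]
This gives both (i) and (ii).
\end{proof}

\begin{remark}\label{rem:KL}
The certificate is valid for every compatible operator. Take $\tA=A$, and let $A'$ satisfy \eqref{eq:DFLY} and $\|A-A'\|_{s\to w}\le\Delta<\Delta_0$. Then $\sigma(A')\cap\Omega$ lies in the disks $B_{\rho_i}(\lambda_i)$, with the same multiplicities as for $A$. So the eigenvalue stability of \cite{KL,BR} holds with the endpoint exponent, and with no bound on the weak norms of the operators.
\end{remark}

\section{Optimality}\label{sec:optimal}

An enclosure deduced from \eqref{eq:DFLY} and \eqref{eq:err} must contain the eigenvalues of every compatible operator. We use this to give two lower bounds.

\subsection{The exponent}

\begin{proposition}\label{prop:sharp}
Let $0<\beta<|\lambda|<M$ and $\nu\ge1$. There are spaces $\Bc_s\subset\Bc_w$, constants $C_1,C_2,c_1>0$, and an operator $A$ satisfying \eqref{eq:DFLY} with a single Jordan block of size $\nu$ at $\lambda$, such that the following holds. For $\tA=A$ and all small $\Delta$, every $z$ with
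\[
|z-\lambda|\le c_1\Delta^{\theta(|\lambda|)/\nu}
\]
is an eigenvalue of a compatible operator of weak norm at most $M$.
\end{proposition}

\begin{proof}
Let $\Bc_w$ be $\ell^1$ on the basis $e_1,\dots,e_\nu,f_1,f_2,\dots$. Let $\Bc_s$ be the weighted $\ell^1$ space with $|e_j|_s=1$ and $|f_k|_s=(M/\beta)^k$. Put $\xi=M-|\lambda|$, $e_0=0$ and $f_0=e_\nu$, and define
\[
Ae_j=\lambda e_j+\xi e_{j-1},\qquad Af_k=Mf_{k-1}\quad(k\ge1).
\]
The operator induced on $\Bc_s/\operatorname{span}\{e_j\}$ has norm $\beta$, so $\lambda$ has a single Jordan block, of size $\nu$.

Let $\Delta\le\xi$, and let $n$ be least with $(\beta/M)^n\le\Delta$. For complex $|t|\le1$, let $A_t$ agree with $A$ on the basis except that
\[
A_te_1=\lambda e_1+t(\beta/M)^nf_n .
\]
Then $\|A_t-A\|_{s\to w}\le\Delta$, $|A_t|_w\le M$, and $|A_tx|_s\le\beta|x|_s+(M+1)|x|_w$. Iterating gives \eqref{eq:DFLY} with $C_1=1$ and $C_2=(M+1)/(M-\beta)$.

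On the invariant span of $e_1,\dots,e_\nu,f_1,\dots,f_n$, the characteristic polynomial of $A_t$ is $z^n(z-\lambda)^\nu-t\beta^n\xi^{\nu-1}$. Suppose that
\[
|z-\lambda|^\nu\le\tfrac12\xi^{\nu-1}(\beta/|\lambda|)^n .
\]
For large $n$ this forces $|z|^n\le2|\lambda|^n$, so $z$ is a root for some $|t|\le1$. Finally, $(\beta/|\lambda|)^n=(\beta/M)^{n\theta(|\lambda|)}\ge(\beta\Delta/M)^{\theta(|\lambda|)}$.
\end{proof}

This completes the proof of Theorem \ref{thm:intro}.

\subsection{Optimality for each operator}

A particular operator may be more stable than the worst case. Under the usual bound on weak norms, the function $\kappa$ detects this: the condition of Theorem \ref{thm:general} fails only at eigenvalues of operators which are compatible up to constants.

\begin{proposition}\label{prop:instance}
Let $A$ be compatible, with $|A^n|_w\le C_0M^n$ for all $n\ge0$. If $z\in\Omega$ and $\kappa(z)<K\Delta$, then $z$ is an eigenvalue of an operator $A'$ with $\|A'-\tA\|_{s\to w}\le(1+2K)\Delta$ which satisfies \eqref{eq:DFLY} with constants $C_1$, $\beta$ and
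\[
M'=M+2C_0K\Delta,\qquad C_2'=C_2+\frac{C_0C_1KL}{M-\beta}.
\]
\end{proposition}

\begin{proof}
Choose $f$ with $|f|_w=1$, $|f|_s\le K$ and $|(z-\tA)f|_w\le K\Delta$. Then $g=(z-A)f$ has $|g|_w\le2K\Delta$ and $|g|_s\le KL$. Choose $\varphi\in\Bc_w^*$ with $\varphi(f)=|\varphi|_{w*}=1$, and let $A'x=Ax+\varphi(x)g$. Then $A'f=zf$ and $|A'-A|_w\le2K\Delta$. Moreover,
\[
(A')^nx=A^nx+\sum_{j=0}^{n-1}\varphi\big((A')^{n-1-j}x\big)A^jg .
\]
Since $2C_0K\Delta\sum_{j<n}M^j(M')^{n-1-j}=(M')^n-M^n$, induction gives $|(A')^n|_w\le C_0(M')^n$. Applying \eqref{eq:DFLY} to $A^jg$, we see that the sum has strong norm at most
\[
\Big(\frac{C_0C_1KL}{M-\beta}(M')^n+C_2\big((M')^n-M^n\big)\Big)|x|_w .
\]
Adding the bound \eqref{eq:DFLY} for $A^nx$ proves the claim.
\end{proof}

\section{Results for expanding maps}\label{sec:examples}

\subsection{Analytic circle maps}

We adopt the framework of \cite[Section 3]{BNT}, written on $\R/\Z$. Let $\Ac_y$ be the space with norm $|f|_y=\sum_ke^{2\pi|k|y}|c_k(f)|$, where the $c_k$ are Fourier coefficients. Let $T$ be an analytic expanding map. Assume that its lift $F$ is holomorphic near $\{|\im x|\le\eta\}$, with $|\im F|\ge\eta'>\eta$ on the boundary of this strip, and fix $\alpha\in(\eta,\eta')$.

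The computations in \cite{BNT} use the pair $\Ac_\alpha\subset\Ac_0$. That paper notes that it has no DFLY inequality for this pair, and that its feasibility result does not cover it. We supply both.

\begin{proposition}\label{prop:analytic}
For every $\beta\in(0,1)$, the operator $\Lc_T$ satisfies \eqref{eq:DFLY} with $\Bc_s=\Ac_\alpha$, $\Bc_w=\Ac_0$ and $M=1$.
\end{proposition}

\begin{proof}
The function $\im F$ is harmonic and periodic, and it vanishes on $\R$. By the maximum principle, $|\im F(x)|\ge(\eta'/\eta)|\im x|$ on the strip. Let $0<y\le\eta$. In $c_k(\Lc_Tf)=\int_0^1fe^{-2\pi ikF}dx$, move the contour to the line $\im x=\pm y$ on which $k\im F\le0$. This gives $|c_k(\Lc_Tf)|\le e^{-2\pi|k|y\eta'/\eta}|f|_y$, so
\begin{equation}\label{eq:gain}
\Lc_T:\Ac_y\to\Ac_{y\alpha/\eta}\ \text{ is bounded for }0<y\le\eta .
\end{equation}

Choose $y_0>0$ and $\chi<1$ so that $F^{-1}$ is holomorphic with $0<|(F^{-1})'|\le\chi$ near $\{|\im x|\le y_0\}$. The inverse branches $\psi$ of $T^n$ map this strip into $\{|\im x|\le\chi^ny_0\}$. Bounded distortion gives $|\psi'(x)|\le C\int_0^1|\psi'|$ on one period of the strip, so $\sum_\psi|\psi'|\le C$ uniformly in $n$. Since $\Lc_T^nf=\pm\sum_\psi\psi'\cdot f\circ\psi$, Cauchy's estimates yield $|\Lc_T^nf|_{y_0/2}\le C|f|_{\chi^ny_0}$.

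By \eqref{eq:gain}, a fixed power of $\Lc_T$ maps $\Ac_{y_0/2}$ boundedly to $\Ac_\alpha$. Using \eqref{eq:gain} with $y=\eta$ for the finitely many small $n$, we obtain
\[
|\Lc_T^nf|_\alpha\le C|f|_{t_n\alpha},\qquad t_n=\min\{\eta/\alpha,\ C\chi^n\}\qquad(n\ge1).
\]
By the inequalities of H\"older and Young,
\[
|f|_{t_n\alpha}\le|f|_\alpha^{t_n}|f|_0^{1-t_n}\le\beta^n|f|_\alpha+\beta^{-nt_n/(1-t_n)}|f|_0 .
\]
The last coefficient is bounded in $n$.
\end{proof}

Let $\Pi_J$ be the projection on the modes $|k|\le J$, and take $\tA=\Pi_J\Lc_T\Pi_J$ and $V=\Ran\Pi_J^*$. We have $\|I-\Pi_J\|_{\Ac_\alpha\to\Ac_y}\le e^{-2\pi J(\alpha-y)}$. So \eqref{eq:gain} allows $\Delta=O(e^{-2\pi J(\alpha-y)})$ for arbitrarily small $y>0$. Also $\theta(|\lambda|)\to1$ as $\beta\to0$. Corollary \ref{cor:rate} now gives the following.

\begin{corollary}
Let $\lambda\ne0$ be a resonance of $\Lc_T$ with largest Jordan block of size $\nu$, and let $\epsilon>0$. For all large $J$, the test certifies $\lambda$ and its multiplicity from $\Pi_J\Lc_T\Pi_J$, in a disk of radius $O(e^{-(2\pi\alpha-\epsilon)J/\nu})$.
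\end{corollary}

For the perturbed doubling map of \cite[Theorem 1.1]{BNT}, the value $\alpha=0.308389$ is admissible \cite[Section 4.2]{BNT}. Each of its nonzero resonances can therefore be certified with radius $O(e^{-1.93J/\nu})$.

\subsection{Ulam's method}

Let $T$ be an interval map with finitely many branches, each $C^2$ up to its endpoints, and $\inf|T'|>1$. Then \eqref{eq:DFLY} holds on $BV\subset L^1$ with $M=1$ and any $\beta\in(1/\inf|T'|,1)$; see \cite[Chapter 3]{Bal}. Let $\Pi_J$ average over $J$ equal intervals. We have $|\Pi_J|_{L^1}=1$ and $\|I-\Pi_J\|_{BV\to L^1}\le1/J$. So for the Ulam matrix $\Pi_J\Lc_T\Pi_J$ we may take $\Delta=(1+C_1\beta+C_2)/J$ and $V=\Ran\Pi_J^*$.

Every resonance with $|\lambda|>\beta$ is thus certified, with its multiplicity, to accuracy $O(J^{-\theta(|\lambda|)/\nu})$. The usual proof of a uniform DFLY inequality for Ulam matrices needs $\inf|T'|>2$. No such condition is needed here.

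\subsection{A polluted discretization}

Let $T(x)=2x \bmod 1$, $\Bc_s=H^1$ and $\Bc_w=H^{-1}$, with Fourier weights $\max\{1,|k|\}^{\pm1}$. The operator $A=\Lc_T$ sends the mode $e_{2k}$ to $e_k$ and annihilates odd modes. Hence $|A^nf|_s\le2^{-n}|f|_s+|f|_w$, and $1$ is the only resonance in $\{|z|>1/2\}$.

The map $T$ permutes the grid of $2J+1$ equally spaced points. Let $\tA$ act on the modes $|k|\le J$ as the transfer operator of this permutation, that is, by halving $k$ modulo $2J+1$, and let it annihilate the other modes. It agrees with $A$ on even $k$ with $|k|\le J$, and sends odd $k$ to frequencies of modulus above $J/2$. So \eqref{eq:err} holds with $\Delta=4/J$.

The cycle through $e_1$ has length $d\ge\log_2(2J+1)$, and every $d$-th root of unity is an eigenvalue of $\tA$. Any enclosure containing $\sigma(\tA)$ therefore accumulates on the whole unit circle as $J\to\infty$. From the same matrices, Corollary \ref{cor:rate} certifies that the spectrum in $\{|z|\ge\mu\}$, for fixed $\mu\in(1/2,1)$, is one simple eigenvalue within $O(1/J)$ of $1$.

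\section{Comparisons and outlook}\label{sec:outlook}

The methods of \cite{BNT,Nis} certify that eigenvalues of $\tA$ approximate those of $A$, and so they need a stable discretization. Theorem \ref{thm:finite} never uses the eigenvalues of $\tA$. To apply it to a new class of maps, one needs a DFLY inequality for the exact operator, an error bound and a trial space. This may be useful on anisotropic spaces, where uniform DFLY inequalities for discretizations are hard to obtain.

The results have three limitations. First, we have run no computations, and the constants $K$ and $C_*$ are not optimized; we do not report sharper numerical disks than those of \cite{BNT}. Second, for non-Hilbertian norms the test is a finite-dimensional but nonconvex optimization problem, and we prove no bound on its cost. Third, the lower bounds of Section \ref{sec:optimal} concern methods which know only \eqref{eq:DFLY} and \eqref{eq:err}. Further information about the map may permit higher accuracy from a matrix of the same size.

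\end{document}
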